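\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Porous media equations with spatially rough noise]{Weak solutions for stochastic porous media equations with spatially rough noise}
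\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove well-posedness and $L_1$-contraction for porous medium-type equations whose noise coefficient is merely measurable in $(\omega,t,x)$ and $1/2$-H\"older continuous in the solution. The result covers $\Delta(|u|^{m-1}u)$ for every $m\in(0,\infty)$ and sign-changing solutions, and uniqueness requires no entropy condition. In dimension one the same method gives strong well-posedness for multiplicative space-time white noise, in particular for Lipschitz coefficients and $1<m<2$.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the equation
\begin{equation}\label{eq:main}
\begin{aligned}
du&=\Delta A(u)\,dt+\sum_{k=1}^\infty\sigma^k(t,x,u)\,d\beta^k(t)&&\text{on }(0,T)\times\T^d,\\
u(0)&=\xi&&\text{on }\T^d,
\end{aligned}
\end{equation}
where $\beta^k$ are independent Wiener processes and the guiding example is $A(r)=|r|^{m-1}r$. For $m>1$, Dareiotis, Gerencs\'er and Gess \cite[Theorem 2.1]{DGG} proved existence, uniqueness and $L_1$-contraction for entropy solutions. Their coefficient $\sigma$ is deterministic and of one of two types. Either it is $1/2$-H\"older in $u$ and independent of $x$, or it is H\"older with exponent above $1/2$ in $u$ and above $1/(m\wedge2)$ in $x$.

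We show that no regularity in $x$ is needed, even at the exponent $1/2$ in $u$, which cannot be lowered (Theorem \ref{thm:main}). The coefficient may be random and time dependent, and it need not vanish at $u=0$. All $m\in(0,\infty)$ are allowed, and uniqueness holds among distributional solutions.

The method also reaches noise that is not function valued. For space-time white noise on the circle and any $m>1$, we prove well-posedness under a condition relating the increments of the coefficient to those of $A$ (Theorem \ref{thm:white}). It holds for $\gamma$-H\"older coefficients when $\gamma>(m+2)/4$, and so for Lipschitz coefficients when $m<2$.

Instead of doubling variables, we apply It\^o's formula to a convex approximation of the $L_1$-norm of the difference $w=u-v$ of two solutions. The starting point is
\[
\max_{|e|\leq1}\int_{\T^d}\Big(we-\frac\tau2|\nabla e|^2\Big)dx.
\]
The maximiser satisfies $-\tau\Delta e=wI_{|e|<1}$. Since $A(u)-A(v)$ has the sign of $w$, the diffusion decreases this functional for every monotone $A$. The It\^o correction, however, is large where $w$ oscillates. We therefore couple many such functionals, at rapidly decreasing scales, through one pointwise constraint. The It\^o correction at each scale is then controlled either by the Lagrange multiplier or by the dissipation at the next scale.

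\subsection{Literature}
The monotone operator approach in $H^{-1}$, see \cite{KR,LR}, requires Lipschitz-type bounds in $H^{-1}$ that nonlinear Nemytskii coefficients rarely satisfy. This led to the entropy and kinetic theories of \cite{BVW,DHV,GH,DGG}, in which $\sigma$ is regular in $x$. Apart from \cite{DGG}, the result closest to Theorem \ref{thm:main} is due to Fehrman and Gess \cite{FG}. They treat \emph{nonnegative} kinetic solutions for all $m>0$, with a locally $1/2$-H\"older function of $u$ multiplying a noise of continuous variance. They also allow conservative noise and $L_1$ data, which we do not consider. The corresponding problem for signed solutions is recorded as open in \cite{BGW}. For the deterministic equation, uniqueness of distributional solutions goes back to \cite{BC}.

For space-time white noise and $m=1$, pathwise uniqueness holds for H\"older exponents $\gamma>3/4$ \cite{MP} and $\gamma=3/4$ \cite{LXY}, and it can fail for $\gamma<3/4$ \cite{MMP}. For $m>1$, martingale solutions on an interval were constructed in \cite{DGG2}. Uniqueness is shown there for coefficients that are Lipschitz functions of $|u|^{(m-1)/2}u$ with a small constant, and uniqueness for Lipschitz functions of $u$ is posed as an open question. Theorem \ref{thm:white} answers the periodic version of this question for $m<2$.

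Several of our tools are classical. Testing a monotone operator with the Yosida approximation of another subdifferential is a standard device of \cite[Chapter IV]{Br}. Lemma \ref{lem:second} follows the idea of Mignot's differentiation of variational inequalities \cite{Mi}. The choice of a good scale in Section \ref{sec:contraction} is a variant of the argument of Yamada and Watanabe \cite{YW}. As in \cite{DGG}, existence is deduced from a perturbed contraction estimate.

\subsection{Notation}
The $\beta^k$ are Wiener processes on a fixed basis $(\Omega,(\cF_t),\mathbb P)$ satisfying the usual conditions. The set $\Omega_T=\Omega\times[0,T]$ carries the predictable $\sigma$-algebra, and $\T^d=\R^d/\mathbb Z^d$. We write $\int_x$ and $\int_t$ for integrals over $\T^d$ and $[0,T]$, $\|\cdot\|_p$ for the norm of $L_p=L_p(\T^d)$, and $(\cdot,\cdot)$ for the pairing of distributions and functions. Further, $q'=q/(q-1)$, $[r]_R=(-R)\vee(r\wedge R)$, and
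\[
U=U(r,r')=1+|r|+|r'|.
\]
Repeated indices $k$ are summed, the arguments $(\omega,t,x)$ are usually suppressed, and $N$ denotes a constant that may change from line to line.

For $\eps\in(0,1]$, the operator $P_\eps=(1-\eps\Delta)^{-1}$ is the convolution with a positive, even probability density $\pi_\eps$. We set $\|h\|^2_{H^{-1}}=(h,P_1h)$. If $d=1$, then $(\zeta^k)$ denotes the real trigonometric orthonormal basis of $L_2$, and Parseval's identity gives
\begin{equation}\label{eq:trace}
\sum_k\big(g\zeta^k,P_\eps(g\zeta^k)\big)=\pi_\eps(0)\|g\|_2^2\leq2\eps^{-1/2}\|g\|_2^2.
\end{equation}

\section{Formulation and main results}
Fix constants $K\geq1$, $\mu\geq1$ and $q\geq2$. Initial conditions are always $\cF_0$-measurable elements of $L_q(\Omega\times\T^d)$.

\begin{assumption}\label{as:A}
The function $A:\R\to\R$ is continuous, $|A(r)|\leq K(1+|r|)^{q-1}$, and
\begin{equation}\label{eq:lower}
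(r-r')^\mu\leq KU^{q+\mu-3}\big(A(r)-A(r')\big)\qquad\text{for }r>r'.
\end{equation}
In addition, at least one of the following is true.
\begin{enumerate}[(a)]
\item For some $p\in(0,1]$ with $2p>\mu-1$, one has $A(r)-A(r')\leq KU^q(r-r')^p$ for $r>r'$.
\item For some $\ell\in(0,q-2]$ with $\ell>\mu-3$, one has $A'(r)=(1+|r|)^{q-2-\ell}b(r)^\ell$, where $b\geq0$ is $K$-Lipschitz and $b(0)\leq K$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:sigma}
The function $\sigma:\Omega_T\times\T^d\times\R\to l_2$ is measurable, and
\[
|\sigma(0)|_{l_2}\leq K,\qquad|\sigma(r)-\sigma(r')|^2_{l_2}\leq KU|r-r'|\qquad\text{for all }r,r'\in\R.
\]
\end{assumption}

\begin{remark}\label{rem:examples}
Assumption \ref{as:A} holds for $A(r)=|r|^{m-1}r$ with any $m>0$. For $m>1$, use (b) with $\mu=m$, $q=m+1$, $\ell=m-1$. For $m\leq1$, use (a) with $\mu=1$, $q=3-m$, $p=m$.

It also holds, with $\mu=m$ and $q=m+1$, for every $A$ satisfying \cite[Assumption 2.1]{DGG} with $m<5$. Indeed, \eqref{eq:lower} follows from the lower bound imposed there on $\int\sqrt{A'}$ and the Cauchy--Schwarz inequality. Then (a) holds with $p=1$ if $m<3$, and (b) holds with $\ell=2$ if $3\leq m<5$. For $m\geq5$ we do not cover that whole class, but (b) holds with $\ell=m-1$ if in addition $KA'(r)\geq|r|^{m-1}$.
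\end{remark}

Given $z\in L_{q'}(\Omega_T\times\T^d)$ and $g\in L_2(\Omega_T;l_2(H^{-1}))$, we say that a function $w\in L_q(\Omega_T\times\T^d)$ satisfies
\begin{equation}\label{eq:linear}
dw=\Delta z\,dt+g^k\,d\beta^k,\qquad w(0)=w_0,
\end{equation}
if for each $\phi\in C^\infty(\T^d)$ and almost every $(\omega,t)$,
\[
(w(t),\phi)=(w_0,\phi)+\int_0^t(z,\Delta\phi)\,ds+\int_0^t(g^k,\phi)\,d\beta^k.
\]

\begin{definition}
A weak solution of \eqref{eq:main} is a function $u\in L_q(\Omega_T\times\T^d)$ that satisfies \eqref{eq:linear} with $z=A(u)$, $g=\sigma(u)$ and $w_0=\xi$.
\end{definition}

Solutions are thus weak only in the analytic sense: they live on the given stochastic basis.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:A} and \ref{as:sigma}, equation \eqref{eq:main} has exactly one weak solution for each initial condition. The solutions $u,v$ with initial conditions $\xi,\tilde\xi$ satisfy
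\begin{equation}\label{eq:contraction}
\esssup_{t\leq T}\E\|u(t)-v(t)\|_1\leq\E\|\xi-\tilde\xi\|_1.
\end{equation}
\end{theorem}

Since $\E\int_x(u-v)$ is constant in time, \eqref{eq:contraction} also holds for positive parts, which gives a comparison principle. The exponent $1/2$ is optimal. For $\gamma<1/2$, Girsanov's equation $dX=(|X|^\gamma\wedge1)\,d\beta^1$, $X(0)=0$, has a nonzero solution on a suitable basis, and both $X$ and $0$ are spatially constant solutions of \eqref{eq:main}.

The next statement identifies our solutions with those of \cite{DGG}. For $A\in C^1$ and $\psi\in C_b(\R)$, put $\Psi_\psi(r)=\int_0^r\psi\sqrt{A'}$ and $\Psi=\Psi_1$.

\begin{proposition}\label{prop:entropy}
Let $A\in C^1$ be strictly increasing with $A'(r)\leq K(1+|r|)^{q-2}$, and let $|\sigma(r)|_{l_2}\leq K(1+|r|)$. Then every weak solution $u$ is an entropy solution, in the following sense. For $\psi\in C_b(\R)$ one has $\Psi_\psi(u)\in L_2(\Omega_T;H^1)$ and $\nabla\Psi_\psi(u)=\psi(u)\nabla\Psi(u)$. Moreover, almost surely,
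\begin{align*}
-\int_{t,x}\eta(u)\partial_t\phi\leq{}&\int_x\eta(\xi)\phi(0)+\int_{t,x}j_\eta(u)\Delta\phi+\int_0^T\!\!\int_x\phi\eta'(u)\sigma^k(u)\,d\beta^k\\
&+\int_{t,x}\phi\eta''(u)\big(\tfrac12|\sigma(u)|_{l_2}^2-|\nabla\Psi(u)|^2\big)
\end{align*}
whenever $\eta\in C^2$, $0\leq\eta''\in C_c(\R)$, $j_\eta'=\eta'A'$, and $0\leq\phi\in C_c^\infty([0,T)\times\T^d)$.
\end{proposition}

In particular, the uniqueness in \cite[Theorem 2.1]{DGG} extends to weak solutions also for those $A$ that Remark \ref{rem:examples} leaves out.

\begin{theorem}\label{thm:white}
Let $d=1$, $m>1$, $q=m+1$, $A(r)=|r|^{m-1}r$ and $\sigma^k=f\zeta^k$. Assume that $f:\Omega_T\times\T\times\R\to\R$ is measurable, $|f(r)|\leq K(1+|r|)$, and for some $\vartheta\in(1/2,1]$,
\begin{equation}\label{eq:f}
|f(r)-f(r')|^2\leq K|r-r'|\big(|A(r)-A(r')|^\vartheta+|A(r)-A(r')|\big).
\end{equation}
Then the conclusions of Theorem \ref{thm:main} hold.
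\end{theorem}

\begin{remark}
If $|f(r)-f(r')|\leq N(|r-r'|^\gamma+|r-r'|)$ with $(m+2)/4<\gamma\leq1$, then \eqref{eq:f} holds with $\vartheta=(2\gamma-1)/m$. As $m\downarrow1$, the threshold tends to the sharp value $3/4$ for the heat equation. We do not prove that it is sharp for $m>1$, and general Lipschitz coefficients with $m\geq2$ are not covered.
\end{remark}

\section{Preliminaries, a multiscale approximation of the $L_1$-norm}

\subsection{Consequences of the formulation}
We first prove an It\^o inequality. Let $\Phi:H^{-1}\to[0,\infty)$ be convex and differentiable, with Lipschitz derivative $\varphi:H^{-1}\to H^1$. Set
\[
\mathcal R(w;h)=\Phi(w+h)-\Phi(w)-(h,\varphi(w)),\qquad\Phi''(w;h)=\limsup_{s\downarrow0}2s^{-2}\mathcal R(w;sh).
\]

\begin{lemma}\label{lem:ito}
Suppose that for every $w\in L_q$ one has $\|\Delta\varphi(w)\|_q\leq N(1+\|w\|_q)$ and $\Phi''(w;\cdot)\leq Q_w$, where $Q_w$ is a continuous quadratic form on $H^{-1}$. Let $w$ satisfy \eqref{eq:linear}, and let $F\in L_1(\Omega_T)$ be such that
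\[
\int_xz\Delta\varphi(w)+\frac12\sum_kQ_w(g^k)\leq F\qquad\text{a.e. on }\Omega_T.
\]
Then $\E\Phi(w(t))\leq\E\Phi(w_0)+\E\int_0^tF\,ds$ for almost every $t$.
\end{lemma}

\begin{proof}
Write $w(t)=w(s)+M_{s,t}+\Delta Z_{s,t}$, where $M_{s,t}=\int_s^tg^kd\beta^k$ and $Z_{s,t}=\int_s^tz$. By convexity,
\[
\Phi(w(t))\leq\Phi(w(s)+M_{s,t})+\big(\Delta Z_{s,t},\varphi(w(t))\big).
\]
Mollifying $\varphi(w(t))$ shows that the Laplacian may be moved across the last pairing. Hence
\begin{equation}\label{eq:step}
\E\Phi(w(t))-\E\Phi(w(s))\leq\E\int_xZ_{s,t}\Delta\varphi(w(t))+\E\mathcal R(w(s);M_{s,t})
\end{equation}
for all $s<t$ in a set of full measure that contains $0$. With norms taken in $H^{-1}$,
\[
0\leq\mathcal R(w;h)\leq N\|h\|^2,\qquad|\mathcal R(w;h)-\mathcal R(w;h')|\leq N(\|h\|+\|h'\|)\|h-h'\|.
\]
Taking $s=0$ and using H\"older's inequality, we get $\limsup_{\eps\to0}\eps^{-1}\int_0^\eps\E\Phi(w(t))\,dt\leq\E\Phi(w_0)$.

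Now let $t_0$ be a Lebesgue point of $\E\Phi(w(\cdot))$. Take $t=s+\eps$ in \eqref{eq:step}, divide by $\eps$, and integrate over $s\in(0,t_0)$. As $\eps\to0$, the lower limit of the left-hand side is at least $\E\Phi(w(t_0))-\E\Phi(w_0)$. The first term on the right converges to $\E\int_0^{t_0}\int_xz\Delta\varphi(w)$.

In the second term, continuity of translations in $L_2$ allows us to replace $M_{s,s+\eps}$ by $g^k(s)(\beta^k(s+\eps)-\beta^k(s))$. Given $\cF_s$, this has the law of $\sqrt\eps g^k(s)\tilde\beta^k$, with independent standard Gaussians $\tilde\beta^k$. By Fatou's lemma, the upper limit of the second term is at most $\frac12\E\int_0^{t_0}\Phi''(w;g^k\tilde\beta^k)\,ds$. It remains to note that the mean of $Q_w(g^k\tilde\beta^k)$ with respect to $\tilde\beta$ is $\sum_kQ_w(g^k)$.
\end{proof}

As a first application, weak solutions automatically satisfy energy estimates.

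\begin{lemma}\label{lem:energy}
Let $u$ satisfy \eqref{eq:linear} with $z=B(u)$ and $w_0=\xi$, where $B$ is nondecreasing. Then for all $t$ and $\eps$,
\begin{multline}\label{eq:energy}
\frac1\eps\E\int_0^t\!\!\int_{x,y}\pi_\eps(x-y)\big(u(x)-u(y)\big)\big(B(u(x))-B(u(y))\big)\,ds\\
\leq\E\|\xi\|_2^2+\E\int_0^t(g^k,P_\eps g^k)\,ds.
\end{multline}
If $g\in L_2(\Omega_T\times\T^d;l_2)$ and $|\psi(r)-\psi(r')|^2\leq(r-r')(B(r)-B(r'))$ for all $r,r'$, then
\[
2\E\int_{t,x}|\nabla\psi(u)|^2\leq\E\|\xi\|_2^2+\E\int_{t,x}|g|_{l_2}^2.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:ito} to $\Phi(w)=\frac12(w,P_\eps w)$, for which $\Delta\varphi(w)=(P_\eps w-w)/\eps$, and symmetrise in $x,y$. This gives \eqref{eq:energy}. For the second claim, Plancherel's theorem shows that $\eps^{-1}\int_{x,y}\pi_\eps(x-y)|h(x)-h(y)|^2$ increases to $2\|\nabla h\|_2^2\in[0,\infty]$ as $\eps\downarrow0$, for every $h\in L_2$.
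\end{proof}

Next we approximate the difference quotient $c(r,r')=(A(r)-A(r'))/(r-r')$. In case (a) of Assumption \ref{as:A}, set $c(r,r)=0$ and $\Psi^R=0$. In case (b), set $c(r,r)=A'(r)$ and $\Psi^R(r)=\Psi([r]_R)$.

\begin{lemma}\label{lem:alpha}
Under Assumption \ref{as:A} there are $p>(\mu-1)/2$, $\kappa>0$ and $N$ with the following property. For $\delta\in(0,1]$ there are numbers $R_\delta$ and bounded functions $\alpha_\delta$ on $\R^2$, nonincreasing in $\delta$, such that $0\leq\alpha_\delta\leq\sqrt c$ and
\begin{align}
(c-\alpha_\delta^2)(r,r')\,|r-r'|&\leq N\delta^pU^q\qquad\text{if }|r-r'|\leq10\delta,\label{eq:alpha1}\\
\delta\|\nabla\alpha_\delta(u,v)\|_2^2&\leq N\delta^\kappa\big(\|\nabla\Psi^R(u)\|_2^2+\|\nabla\Psi^R(v)\|_2^2\big)\label{eq:alpha2}
\end{align}
for all $R\geq R_\delta$ and all measurable $u,v:\T^d\to\R$.
\end{lemma}

\begin{proof}
In case (a) take $\alpha_\delta=0$. In case (b) choose $\kappa\in(0,1)$ so small that $p:=1+\ell(1-\kappa)/2>(\mu-1)/2$. Put $s=\delta^{(1-\kappa)/2}$ and $\chi(y)=(y-1)^+\wedge1$, and define
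\[
\alpha_\delta(r,r')=\sqrt{c(r,r')}\;\chi\Big(\frac{b(r)}s\Big)\,\chi\Big(3-\frac{4K|r-r'|}{b(r)}\Big)\,\chi(3-s^\ell|r|),
\]
understood as $0$ if $b(r)=0$. On the support of $\alpha_\delta$ we have
\[
b(r)\geq s,\qquad|r-r'|\leq\frac{b(r)}{2K}\leq\frac{1+|r|}2,\qquad|r|,|r'|\leq R_\delta:=4s^{-\ell}.
\]
Hence, for $y$ between $r$ and $r'$, the ratios $b(y)/b(r)$ and $(1+|y|)/(1+|r|)$ lie in $[1/2,3/2]$. So $A'(y)$ is comparable to $c(r,r')$, and $|A''(y)|\leq NA'(y)/s$. The three cutoffs have gradients bounded by $N/s$ there. Therefore
\[
|\partial_r\alpha_\delta|\leq Ns^{-1}(\Psi^R)'(r),\qquad|\partial_{r'}\alpha_\delta|\leq Ns^{-1}(\Psi^R)'(r').
\]
Taking difference quotients in $x$ gives \eqref{eq:alpha2}.

If $|r-r'|\leq10\delta\leq10s$, then $\alpha_\delta^2=c$ unless $b(r)<40Ks$ or $|r|>s^{-\ell}$. In the first case $b\leq50Ks$ between $r$ and $r'$. In the second case $c\leq NU^{q-2}\leq Ns^\ell U^{q-1}$. In both, $c\leq Ns^\ell U^q$, which proves \eqref{eq:alpha1}.
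\end{proof}

\subsection{The functional $\Phi$}
Fix $J\geq2$ and numbers $\lambda_n,\delta_n,\tau_n\in(0,1]$, $1\leq n\leq J$, such that
\begin{equation}\label{eq:parameters}
\lambda_1=1,\qquad\lambda_{n+1}\leq\lambda_n/16,\qquad\delta_{n+1}\leq\delta_n,\qquad\tau_{n+1}\leq\tau_n/4,\qquad\tau_n\leq\delta_n.
\end{equation}
Constants that depend on these numbers are denoted by $N_*$. Let
\[
\Gamma(e)=\sum_{n=1}^J\big(|e_n|+\tfrac12e_n^2\big),\qquad\cK=\{e\in\R^J:\Gamma(e)\leq3/2\},
\]
and for $w\in H^{-1}$ define
\begin{equation}\label{eq:Phi}
\Phi(w)=\max_{e\in H^1(\T^d;\cK)}\sum_{n=1}^J\lambda_n\Big((w,e_n)-\frac{\delta_n}2\|e_n\|_2^2-\frac{\tau_n}2\|\nabla e_n\|_2^2\Big).
\end{equation}
The maximiser $e=e(w)$ is a Hilbert space projection onto a closed convex set. It is therefore unique, and
\begin{equation}\label{eq:Lip}
\|e(w)-e(\tilde w)\|_{H^1}\leq N_*\|w-\tilde w\|_{H^{-1}}.
\end{equation}
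Thus $\Phi$ is nonnegative and convex, with Lipschitz derivative $\varphi(w)=\sum_n\lambda_ne_n$.

On $\cK$ we have $|e_n|\leq1$ and $\sum_{n\geq2}|e_n|\leq2(1-|e_1|)$, so $|\varphi|\leq1$. Using also the competitor $(\psi,0,\dots,0)$, we get for $w\in L_2$ and $\psi\in H^1$ with $|\psi|\leq1$
\begin{equation}\label{eq:Phi L1}
(w,\psi)-\delta_1\|\psi\|_{H^1}^2\leq\Phi(w)\leq\|w\|_1.
\end{equation}
For the rest of this section $w\in L_2$ is fixed, and pointwise statements hold for almost every $x$.

\begin{lemma}\label{lem:structure}
One has $e\in H^2$. Put $D_n=\Delta e_n$. There are measurable functions $\nu\geq0$ and $\theta_n$, with $\theta_n=\sgn(e_n)+e_n$ if $e_n\neq0$ and $|\theta_n|\leq1$ otherwise, such that
\begin{gather}
\lambda_n(w-\delta_ne_n+\tau_nD_n)=\nu\theta_n,\label{eq:EL}\\
\Gamma(e)=3/2\quad\text{and}\quad\sum_n\theta_nD_n\leq0\qquad\text{on }\{\nu>0\}.\label{eq:contact}
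\end{gather}
Moreover:
\begin{enumerate}[(i)]
\item $D_n=0$ if $e_n\in\{0,\pm1\}$, and always $-\theta_nD_n\leq2|w|/\tau_n$;
\item if $\nu>0$ and $e_n\neq0$, then $\nu<2\lambda_n|w|$;
\item $\nu\leq2|w|$ and $|\Delta\varphi|\leq N_*(1+|w|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $w\mapsto e(w)$ commutes with translations, and $\|w(\cdot+y)-w\|_{H^{-1}}\leq|y|\|w\|_2$. So \eqref{eq:Lip} gives $e\in H^2$. Consider the competitors $e+s\phi(\bar e-e)$ with $\bar e\in\cK$, smooth $0\leq\phi\leq1$ and $s\downarrow0$. They show that the vector on the left of \eqref{eq:EL} lies in the normal cone of $\cK$ at $e(x)$. This cone is $\{0\}$ if $\Gamma(e)<3/2$, and it is generated by $\partial\Gamma(e)$ otherwise. This proves \eqref{eq:EL} and the first part of \eqref{eq:contact}.

The Laplacian of a $W^2_1$ function vanishes almost everywhere on each of its level sets. This gives the first claim in (i). For $\varsigma\in\{0,\pm1\}^J$, the function $\sum_n(\varsigma_ne_n+e_n^2/2)\in W^2_1$ equals $3/2$ on $\{\nu>0,\ \sgn e=\varsigma\}$. On that set we therefore have $\sum_n(\theta_nD_n+|\nabla e_n|^2)=0$, which completes \eqref{eq:contact}.

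If $e_n\neq0$, then $1\leq|\theta_n|\leq2$, and \eqref{eq:EL} reads
\begin{equation}\label{eq:EL sign}
\tau_n\sgn(e_n)D_n=\nu|\theta_n|/\lambda_n+\delta_n|e_n|-\sgn(e_n)w\geq\nu/\lambda_n-|w|.
\end{equation}
This completes (i). If $\nu>0$, then $e\neq0$. Let $j$ be the largest index with $e_j\neq0$. By \eqref{eq:contact} and (i),
\[
\theta_jD_j\leq2|w|\sum_{n<j}\tau_n^{-1}\leq\frac{2|w|}{3\tau_j}.
\]
Now \eqref{eq:EL sign} yields $\nu\leq\frac53\lambda_j|w|$, which proves (ii). Part (iii) follows from (ii) and \eqref{eq:EL}.
\end{proof}

At a given point $x$, call the index $n$ \emph{coarse} if $8\nu\leq\lambda_n|w|$. Call it \emph{idle} if it is not coarse and $\nu\geq2\lambda_n|w|$, and \emph{critical} if it is neither. The coarse indices form an initial segment $\cB=\cB(x)$ of $\{1,\dots,J\}$, possibly empty, which is the whole set if $\nu=0$. By \eqref{eq:parameters}, at most one index is critical. By Lemma \ref{lem:structure}, $e_n=D_n=0$ for idle $n$. We split $\cB$ into
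\[
\cB^+=\{n\in\cB:|w|\geq10\delta_n\},\qquad\cB^-=\cB\setminus\cB^+.
\]

Multiplying \eqref{eq:EL} by $e_n$, summing and integrating shows that $\Phi(w)\geq\int_x\nu\,\theta\cdot e$, where $\theta\cdot e\geq0$. If $1\notin\cB$, then all $n\geq2$ are idle. In that case $|e_1|=1$, $D_1=0$, and \eqref{eq:EL} gives $\nu\,\theta\cdot e=|w|-\delta_1$. Consequently
\begin{equation}\label{eq:gap}
\|w\|_1-\Phi(w)\leq\delta_1+\int_x|w|I_{1\in\cB}.
\end{equation}

The next lemma will control the diffusion, and the one after it the noise.

\begin{lemma}\label{lem:drift}
Let $X_n=\lambda_n\delta_ne_nD_n$, and let $0\leq\alpha_1\leq\dots\leq\alpha_J\leq\sqrt c$ be finite functions of $x$. Then
\begin{equation}\label{eq:drift}
cw\Delta\varphi\leq\sum_{n=1}^J\alpha_n^2X_n-\frac18\sum_{n\in\cB^+}\frac{\lambda_n}{\tau_n}cw^2+2\sum_{n\in\cB^-}\frac{\lambda_n\delta_n}{\tau_n}(c-\alpha_n^2)|w|.
\end{equation}
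If $\alpha_n\in H^1\cap L_\infty$, then $\int_x\alpha_n^2X_n\leq\delta_n\|\nabla\alpha_n\|_2^2$.
\end{lemma}

\begin{proof}
Let $Y_n=X_n-\lambda_n\tau_nD_n^2\leq X_n$. Multiplying \eqref{eq:EL} by $D_n$ and using \eqref{eq:contact}, we get $w\Delta\varphi\leq\sum_nY_n$. For idle $n$ we have $X_n=Y_n=0$.

Let $n\in\cB^+$. By \eqref{eq:EL}, $\tau_n|D_n|\geq|w|-\delta_n-2\nu/\lambda_n\geq|w|/2\geq5\delta_n$. Hence $|X_n|\leq\frac15\lambda_n\tau_nD_n^2$, and
\[
cY_n\leq\alpha_n^2X_n-\tfrac45c\lambda_n\tau_nD_n^2\leq\alpha_n^2X_n-\frac{\lambda_n}{5\tau_n}cw^2.
\]

Let $n\in\cB^-$, and put $y=w-\nu\theta_n/\lambda_n=\delta_ne_n-\tau_nD_n$. Then $Y_n=\lambda_n\tau_n^{-1}y(\delta_ne_n-y)$. This is positive only if $y$ lies strictly between $0$ and $\delta_ne_n$. In that case $y$ and $\theta_n$ have the same sign, so $|y|\leq|w|$. Thus always $Y_n\leq\lambda_n\delta_n|w|/\tau_n$, and
\[
cY_n\leq\alpha_n^2X_n+\frac{\lambda_n\delta_n}{\tau_n}(c-\alpha_n^2)|w|.
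\]

Let $j$ be critical. If $X_j>0$, then \eqref{eq:contact} and Lemma \ref{lem:structure}(i) give $|D_j|\leq\theta_jD_j\leq2|w|\sum_{n\in\cB}\tau_n^{-1}$. For $n\in\cB$ we have $\lambda_j\delta_j\leq\lambda_n\delta_n/16$ and $\alpha_j\geq\alpha_n$. Hence, whatever the sign of $X_j$,
\[
cY_j\leq\alpha_j^2X_j+\frac18\sum_{n\in\cB}\frac{\lambda_n\delta_n}{\tau_n}(c-\alpha_n^2)|w|.
\]
Here an index $n\in\cB^+$ contributes at most $\lambda_ncw^2/(80\tau_n)$. Summing the three estimates gives \eqref{eq:drift}. The last claim follows from
\[
\int_x\alpha_n^2e_n\Delta e_n=-\int_x\big(\alpha_n^2|\nabla e_n|^2+2\alpha_ne_n\nabla\alpha_n\cdot\nabla e_n\big)\leq\int_xe_n^2|\nabla\alpha_n|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:second}
Let $V_n=\nu+\lambda_n\delta_n$. There is a quadratic form $Q_w$ with $\Phi''(w;\cdot)\leq Q_w\leq N_*\|\cdot\|^2_{H^{-1}}$ such that for $g\in L_2$,
\begin{equation}\label{eq:Q}
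Q_w(g)\leq4\int_xg^2\sum_{n\in\cB}\frac{\lambda_n^2}{V_n}.
\end{equation}
If $d=1$, then also
\begin{equation}\label{eq:Q white}
\sum_kQ_w(g\zeta^k)\leq4\int_xg^2\sum_{n\in\cB}\lambda_n^2G_n,
\end{equation}
with functions $G_n\geq0$ that satisfy
\begin{equation}\label{eq:Green}
\lambda_nG_n\leq2(\delta_n\tau_n)^{-1/2},\qquad\lambda_n\tau_n\int_xV_nG_n^2\leq8.
\end{equation}
\end{lemma}

\begin{proof}
Set $\cQ_n(\phi)=\int_x(V_n\phi^2+\lambda_n\tau_n|\nabla\phi|^2)$. For $\psi\in H^1(\T^d;\R^J)$, put $\cQ(\psi)=\sum_n\cQ_n(\psi_n)$ and $\hat\psi=\sum_n\lambda_n\psi_n$. Let $\cH$ consist of those $\psi$ with $\cQ(\psi)<\infty$ such that $\theta\cdot\psi=0$ on $\{\nu>0\}$ and $\psi_n=0$ wherever $n$ is idle. This is a Hilbert space with norm $\cQ^{1/2}$. Define
\[
Q_w(h)=\sup\{(h,\hat\psi)^2:\psi\in\cH,\ \cQ(\psi)\leq1\}=\sup_{\psi\in\cH}\big(2(h,\hat\psi)-\cQ(\psi)\big).
\]
This is a quadratic form bounded by $N_*\|h\|^2_{H^{-1}}$.

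Fix $h\in H^{-1}$. By \eqref{eq:Lip}, the functions $\psi^s=(e(w+sh)-e)/s$, $s>0$, are bounded in $H^1$. Expanding \eqref{eq:Phi} and using \eqref{eq:EL}, we obtain
\[
0\leq\frac2{s^2}\mathcal R(w;sh)=2(h,\hat\psi^s)-\sum_n\lambda_n\big(\delta_n\|\psi_n^s\|_2^2+\tau_n\|\nabla\psi_n^s\|_2^2\big)+\frac2s\int_x\nu\,\theta\cdot\psi^s.
\]
On $\{\nu>0\}$ we have $\Gamma(e+s\psi^s)\leq\Gamma(e)$. For idle $n$ we have $e_n=0$ and $|\theta_n|=\lambda_n|w|/\nu\leq1/2$. Therefore, on $\{\nu>0\}$,
\[
-\theta\cdot\psi^s\geq\frac s2|\psi^s|^2+\frac12\sum_{n\text{ idle}}|\psi_n^s|.
\]
The last two displays give $2s^{-2}\mathcal R(w;sh)\leq2(h,\hat\psi^s)-\cQ(\psi^s)$ and $\int_x\nu|\theta\cdot\psi^s|=O(s)$. Choose $s\to0$ realising $\Phi''(w;h)$, such that $\psi^s\to\psi$ weakly in $H^1$ and almost everywhere. By Fatou's lemma, $\psi\in\cH$ and $\Phi''(w;h)\leq2(h,\hat\psi)-\cQ(\psi)\leq Q_w(h)$.

If $j$ is critical, then $|\theta_j|\geq1/2$. Indeed, either $e_j\neq0$, or $|\theta_j|=\lambda_j|w|/\nu$. For $\psi\in\cH$, the constraints then give $|\psi_j|\leq4\sum_{n\in\cB}|\psi_n|$. Hence, almost everywhere,
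\begin{equation}\label{eq:slaving}
|\hat\psi|\leq2\sum_{n\in\cB}\lambda_n|\psi_n|,
\end{equation}
and \eqref{eq:Q} follows from the Cauchy--Schwarz inequality.

Let $d=1$ and $G_n(x)=\sup\{\phi(x)^2:\cQ_n(\phi)\leq1\}$. For an orthonormal basis $(\psi^i)$ of $\cH$, Parseval's identity gives
\[
\sum_kQ_w(g\zeta^k)=\sum_{k,i}(g\zeta^k,\hat\psi^i)^2=\int_xg^2\sum_i(\hat\psi^i)^2.
\]
The last sum is the supremum of $\hat\psi(x)^2$ over a countable dense subset of the unit ball of $\cH$. By \eqref{eq:slaving} it is at most $4\sum_{n\in\cB}\lambda_n^2G_n$, which proves \eqref{eq:Q white}.

Since $V_n\in L_1$ and $V_n\geq\lambda_n\delta_n\geq\lambda_n\tau_n$, we can cover $\T$ by finitely many consecutive arcs $\mathcal I$, of total length at most $2$, with $|\mathcal I|\int_{\mathcal I}V_n=\lambda_n\tau_n$. In particular $|\mathcal I|^2\leq\tau_n/\delta_n$. For $x,y\in\mathcal I$ we have $\phi(x)^2\leq2\phi(y)^2+2|\mathcal I|\int_{\mathcal I}|\phi'|^2$. Averaging in $y$ with weight $V_n$ gives $G_n\leq2|\mathcal I|/(\lambda_n\tau_n)$ on $\mathcal I$. This yields the first bound in \eqref{eq:Green}, and also $\lambda_n\tau_n\int_{\mathcal I}V_nG_n^2\leq4|\mathcal I|$, which yields the second.
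\end{proof}

\section{Generalised $L_1$-contraction}\label{sec:contraction}
We treat together the setting of Theorem \ref{thm:main}, called (I), and that of Theorem \ref{thm:white}, called (II). In (II), inequality \eqref{eq:lower} holds with $\mu=m$ after enlarging $K$, and we set $\Psi^R=0$. The bounds \eqref{eq:alpha1}--\eqref{eq:alpha2} then hold with $\alpha_\delta=0$ and $p=1$.

\begin{theorem}\label{thm:general}
In either setting, let $u,v\in L_q(\Omega_T\times\T^d)$, and suppose that $w=u-v$ satisfies
\[
dw=\Delta\big(A(u)-A(v)+y\big)dt+\big(\sigma^k(u)-\sigma^k(v)+h^k\big)d\beta^k,\qquad w(0)=w_0,
\]
where $y\in L_{q'}(\Omega_T\times\T^d)$ and $h\in L_2(\Omega_T;l_2(H^{-1}))$. With $U=U(u,v)$, put
\[
\cM_R=\int_x\big(U^q+|\nabla\Psi^R(u)|^2+|\nabla\Psi^R(v)|^2\big),\qquad\mathcal E=\|Uy\|_1+\sum_k\|h^k\|^2_{H^{-1}}.
\]
\begin{enumerate}[(i)]
\item If $\mathcal E=0$ and $\sup_R\E\int_t\cM_R<\infty$, then $\E\|w(t)\|_1\leq\E\|w_0\|_1$ for almost every $t$.
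\item For every $\eps>0$ there are $R$ and $N_\eps$, depending only on $\eps$ and the constants in the assumptions, such that
\[
\E\int_{t,x}|w|\leq(1+T)\Big(\E\|w_0\|_1+\eps\,\E\int_t\cM_R+N_\eps\E\int_t\mathcal E\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: choice of scales.} In (I), take $p$ from Lemma \ref{lem:alpha} and choose $\rho$ and $a$ with
\[
\frac{\mu+1}2<\rho<1+p,\qquad1<a<2,\qquad a\rho>\mu+1.
\]
In (II), take $p=1$, $\rho=3/2$ and $a=7/4$. In both cases fix $\bar a\in(a,2)$. For small $\lambda,\delta>0$ set
\[
\delta_n=\delta^{a^{n-1}},\qquad\tau_n=\delta_n^\rho,\qquad\lambda_1=1,\qquad\lambda_n=\lambda^{\bar a^{n-2}}\quad(n\geq2).
\]
Then \eqref{eq:parameters} holds. Since $\bar a>a$, we can choose $J\geq2$ with $\lambda_J\leq\delta\tau_J$. Since $\bar a<2$,
\begin{equation}\label{eq:ratios}
\frac{\lambda_n^2}{\lambda_{n+1}}\leq\lambda^{2-\bar a}\quad(n\geq2),\qquad\sum_{n\geq1}\frac{\lambda_n^2}{\lambda_{n+1}}\leq\frac N\lambda.
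\end{equation}
Below, $N$ does not depend on $\lambda,\delta,J,u,v$. By $o(1)$ we denote numbers, independent of $u$ and $v$, that tend to zero as $\delta\to0$ with $\lambda$ fixed. For instance, $\sum_n\delta_n^s=o(1)$ for each $s>0$.

Let $\Phi$ be the corresponding functional, and let $R\geq\max_{n\leq J}R_{\delta_n}$. We may assume $\E\int_t\cM_R<\infty$. In Steps 2--4 we fix $(\omega,t)$ and write
\[
z=A(u)-A(v),\qquad g=\sigma(u)-\sigma(v),\qquad\cD_n=\frac{\lambda_n}{\tau_n}\,zw\,I_{n\in\cB^+},\qquad\cD=\int_x\sum_n\cD_n.
\]
For any $\mathsf a,\mathsf b>0$ we have
\begin{equation}\label{eq:absorb}
\mathsf aU|w|-\mathsf b\,zw\leq\mathsf a\,(K\mathsf a/\mathsf b)^{1/\mu}U^q.
\end{equation}
Indeed, if the left-hand side is positive, then $|z|<U\mathsf a/\mathsf b$, and \eqref{eq:lower} gives $|w|\leq(K\mathsf a/\mathsf b)^{1/\mu}U^{1+(q-2)/\mu}$.

\emph{Step 2: the diffusion.} Apply Lemma \ref{lem:drift} with $c=c(u,v)$ and $\alpha_n=\alpha_{\delta_n}(u,v)$. By \eqref{eq:alpha1}, \eqref{eq:alpha2} and $\rho<1+p$,
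\begin{equation}\label{eq:diffusion}
\int_xz\Delta\varphi(w)\leq-\tfrac18\cD+o(1)\cM_R.
\end{equation}
In \eqref{eq:gap}, use $|w|<10\delta$ where $1\in\cB^-$, and use \eqref{eq:absorb} with $\mathsf a=1$, $\mathsf b=1/(32\tau_1)$ where $1\in\cB^+$. This gives
\begin{equation}\label{eq:gap2}
\|w\|_1-\Phi(w)\leq\tfrac1{32}\cD+o(1)\cM_R.
\end{equation}
In the next two steps we prove that
\begin{equation}\label{eq:noise}
\sum_kQ_w(g^k)\leq\tfrac1{16}\cD+\big(N\lambda^{2-\bar a}+o(1)\big)\cM_R+\frac N\lambda\int_xUI_{\delta^2<|w|<\delta^{1/4}}.
\end{equation}

\emph{Step 3: the noise in setting} (I). By \eqref{eq:Q}, the left-hand side of \eqref{eq:noise} is at most $\int_x\sum_{n\in\cB}S_n$, where
\[
S_n=4KU|w|\frac{\lambda_n^2}{V_n}\leq4KU|w|\frac{\lambda_n}{\delta_n}.
\]
First, $S_J\leq N\delta U^2$ by the choice of $J$. Now let $n\in\cB$ with $n<J$.

If $n+1\in\cB^-$, then $|w|<10\delta_{n+1}$, so $S_n\leq N\delta_n^{a-1}U$.

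If $n+1\in\cB^+$, then by \eqref{eq:absorb}, \eqref{eq:ratios} and $\mu\geq1$,
\[
S_n-\tfrac1{32}\cD_{n+1}\leq N\Big(\frac{\lambda_n^{\mu+1}}{\lambda_{n+1}}\,\frac{\tau_{n+1}}{\delta_n^{\mu+1}}\Big)^{1/\mu}U^q\leq\frac N\lambda\,\delta_n^{(a\rho-\mu-1)/\mu}U^q.
\]

The remaining case $n+1\notin\cB$ occurs for at most one $n$ at each point. In it $V_n>\lambda_{n+1}|w|/8$, so $S_n\leq NU\lambda_n^2/\lambda_{n+1}$. For $n\geq2$ this is at most $N\lambda^{2-\bar a}U$. For $n=1$ it equals $NU/\lambda$, and we use this bound when $\delta^2<|w|<\delta^{1/4}$. If $|w|\leq\delta^2$, then $S_1\leq N\delta U$. If $|w|\geq\delta^{1/4}$, then $1\in\cB^+$ and $S_1\leq N\lambda^{-1}\delta^{-1/4}U|w|$, so \eqref{eq:absorb} gives
\[
S_1-\tfrac1{32}\cD_1\leq N\lambda^{-2}\delta^{(\rho-(\mu+1)/4)/\mu}U^q.
\]
All the powers of $\delta_n$ in these bounds are positive, so summing over $n$ proves \eqref{eq:noise}.

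\emph{Step 4: the noise in setting} (II). By \eqref{eq:Q white} and \eqref{eq:f}, we now have to bound $\int_x\sum_{n\in\cB}S_n$ with
\[
S_n=4K\lambda_n^2G_n|w|\big(|z|^\vartheta+|z|\big),\qquad\lambda_nG_n\leq2\delta_n^{-5/4}.
\]
If $n\in\cB^-$, then $|w|<10\delta_n$ and $|z|\leq N\delta_nU^{m-1}$, so $S_n\leq N\delta_n^{1/4}U^q$.

If $n\in\cB^+$ and $|z|\geq\delta^{1/4}$, then $|z|^\vartheta\leq\delta^{-1/8}|z|$. Hence $S_n\leq N\delta^{-1/8}\delta_n^{1/4}\cD_n\leq\frac1{32}\cD_n$ for small $\delta$.

Finally, let $n\in\cB^+$ and $|z|<\delta^{1/4}$. Since $\vartheta>1/2$,
\[
S_n\leq o(1)\lambda_n^2G_n|w||z|^{1/2}.
\]
For $n=J$ this is at most $N\delta U$. If $n+1\in\cB$, then $n+1\in\cB^+$, and Young's inequality gives
\[
S_n-\tfrac1{32}\cD_{n+1}\leq N\frac{\lambda_n^2}{\lambda_{n+1}}\,\frac{\tau_{n+1}}{\delta_n^{5/2}}|w|\leq\frac N\lambda\,\delta_n^{1/8}U.
\]
If $n<J$ and $n+1\notin\cB$, then $|w|\leq8V_n/\lambda_{n+1}$, and Young's inequality gives
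\[
S_n-\tfrac1{32}\cD_n\leq o(1)\lambda_n^3\tau_nG_n^2|w|\leq o(1)\frac{\lambda_n^2}{\lambda_{n+1}}\,\lambda_n\tau_nV_nG_n^2.
\]
By \eqref{eq:Green} and \eqref{eq:ratios}, the integrals of the last expression sum to $o(1)$. As $\cM_R\geq1$, this proves \eqref{eq:noise}.

\emph{Step 5: conclusion.} We have $\frac12Q_w(g^k+h^k)\leq Q_w(g^k)+N_*\|h^k\|^2_{H^{-1}}$ for each $k$, and $|y\Delta\varphi(w)|\leq N_*U|y|$. Lemma \ref{lem:ito} and \eqref{eq:diffusion}--\eqref{eq:noise} therefore give, for almost every $t$,
\begin{multline}\label{eq:final}
\E\Phi(w(t))+\E\int_0^t\big(\|w\|_1-\Phi(w)\big)ds\leq\E\|w_0\|_1+N_*\E\int_t\mathcal E\\
+\big(N\lambda^{2-\bar a}+o(1)\big)\E\int_t\cM_R+\frac N\lambda\E\int_{t,x}UI_{\delta^2<|w|<\delta^{1/4}}.
\end{multline}
Given $\eps$, fix $\lambda$ with $N\lambda^{2-\bar a}\leq\eps/3$ and an integer $L\geq3N/(\lambda\eps)$. Then fix a small $\delta_*\leq\eps$ such that the $o(1)$ term is at most $\eps/3$ for all $\delta\leq\delta_*$.

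For the $L$ values $\delta=\delta_*^{8^i}$, $0\leq i<L$, the intervals $(\delta^2,\delta^{1/4})$ are disjoint. So for at least one of them the second line of \eqref{eq:final} is at most $\eps\,\E\int_t\cM_R$. Here we take for $R$ and $N_\eps$ the largest values of $R$ and $N_*$ arising from these $L$ choices, so that they do not depend on $u,v$.

Both terms on the left of \eqref{eq:final} are nonnegative, by \eqref{eq:Phi L1}. Integrating the bound on the first over $t$ and adding the bound on the second proves (ii). For (i), let $\eps\to0$ along a sequence. By \eqref{eq:Phi L1}, the corresponding functionals satisfy $\liminf\Phi(w)\geq\|w\|_1$ for each $w\in L_2$, and Fatou's lemma applies.
\end{proof}

\section{Approximation and proofs of the main results}
We start with nondegenerate equations.

\begin{lemma}\label{lem:approx}
Let $B$ be Lipschitz with $1/L\leq B'\leq L$. Let $\tilde\sigma$ be measurable, $l_2$-valued and $L$-Lipschitz in $r$, with $|\tilde\sigma(r)|_{l_2}\leq F+K_0|r|$. Suppose that $F\in L_{\bar q}(\Omega_T\times\T^d)$ and $\xi\in L_{\bar q}(\Omega\times\T^d)$ for some $\bar q\geq2$. Then \eqref{eq:main}, with $B,\tilde\sigma$ in place of $A,\sigma$, has a unique solution $u\in L_2(\Omega_T;H^1)$, and
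\begin{equation}\label{eq:moments}
\E\int_{t,x}|u|^{\bar q}\leq N(\bar q,K_0,T)\Big(\E\|\xi\|_{\bar q}^{\bar q}+\E\int_{t,x}F^{\bar q}\Big).
\end{equation}
The entropy inequality of Proposition \ref{prop:entropy} holds for this equation, with equality, whenever $\eta\in C^2$ and $\eta''$ is bounded.
\end{lemma}

\begin{proof}
We use the Krylov--Rozovskii theorem \cite[Theorem 4.2.4]{LR}: in a Gelfand triple $V\subset H\subset V^*$, an equation with hemicontinuous, weakly monotone and coercive coefficients of linear growth has a unique solution in $L_2(\Omega_T;V)$. Take $V=L_2$ and $H=H^{-1}$, with inner product $(\cdot,P_\eps\cdot)$. Then $\langle\Delta y,w\rangle=\eps^{-1}(y,P_\eps w-w)$. For $w=u-v$,
\begin{multline*}
2\langle\Delta B(u)-\Delta B(v),w\rangle+\sum_k\|\tilde\sigma^k(u)-\tilde\sigma^k(v)\|_H^2\\
\leq\Big(L^2-\frac2{L\eps}\Big)\|w\|_2^2+\frac{2L}\eps\|w\|_2\|w\|_H\leq-\|w\|_2^2+N\|w\|_H^2
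\end{multline*}
if $\eps$ is small. This gives monotonicity and, taking $v=0$, coercivity. The other two conditions are immediate.

Lemma \ref{lem:energy}, with $q=2$ and $\psi(r)=r/\sqrt L$, shows that $u\in L_2(\Omega_T;H^1)$. We may therefore mollify the equation in $x$, apply the scalar It\^o formula, and remove the mollification. This gives It\^o's formula for $\int_x\eta(u)\phi$, and hence the entropy equality.

For \eqref{eq:moments}, take $\phi=1$ and $\eta''(r)=(|r|\wedge j)^{\bar q-2}$ with $\eta(0)=\eta'(0)=0$. Then $\eta''(r)(F^2+r^2)\leq N(F^{\bar q}+\eta(r))$, uniformly in $j$. Apply Gronwall's lemma and let $j\to\infty$.
\end{proof}

Let $\varrho_n$ be a standard mollifier on $\R$ at scale $1/n$. Put $A^{(n)}=A$ if $A\in C^1$, and $A^{(n)}=\varrho_n*A$ otherwise. Define
\[
A_n(r)=r/n+A^{(n)}([r]_n),\qquad\sigma_n(r)=(\varrho_n*\sigma)([r]_n).
\]
Under Assumptions \ref{as:A} and \ref{as:sigma}, these coefficients are admissible in Lemma \ref{lem:approx}. They satisfy $|A_n(r)|\leq N(1+|r|)^{q-1}$ and $|\sigma_n(r)|_{l_2}\leq N(1+|r|)$, and they converge locally uniformly in $r$. Hence
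\begin{equation}\label{eq:coefficients}
\sup_r\frac{|A_n(r)-A(r)|}{(1+|r|)^q}+\sup_{\omega,t,x,r}\frac{|\sigma_n(r)-\sigma(r)|_{l_2}}{(1+|r|)^2}\longrightarrow0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Uniqueness.} By the Cauchy--Schwarz inequality,
\[
|\Psi^R(r)-\Psi^R(r')|^2\leq(r-r')\big(A(r)-A(r')\big).
\]
So for any two weak solutions, Lemma \ref{lem:energy} bounds $\E\int_t\cM_R$ uniformly in $R$. Theorem \ref{thm:general}(i) now gives \eqref{eq:contraction}.

\emph{Existence.} Let $\xi$ be bounded, and let $u_n$ solve the equation with coefficients $A_n,\sigma_n$. By \eqref{eq:moments}, $(u_n)$ is bounded in $L_{2q}(\Omega_T\times\T^d)$. For $n\geq R$, the last display also holds with $A_n$ in place of $A$ on the right. Hence $\E\int_{t,x}|\nabla\Psi^R(u_n)|^2\leq N$, with $N$ independent of $R$ and of $n\geq R$.

Apply Theorem \ref{thm:general}(ii) to $u_n$ and $u_{n'}$, with
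\[
y=(A_n-A)(u_n)-(A_{n'}-A)(u_{n'}),\qquad h=(\sigma_n-\sigma)(u_n)-(\sigma_{n'}-\sigma)(u_{n'}).
\]
By \eqref{eq:coefficients}, $\E\int_t\mathcal E\to0$ as $n,n'\to\infty$. Thus $\limsup_{n,n'}\E\int_{t,x}|u_n-u_{n'}|\leq N\eps$ for every $\eps$, and $u_n$ converges in $L_1(\Omega_T\times\T^d)$ to some $u$. The moment bound and \eqref{eq:coefficients} give $A_n(u_n)\to A(u)$ in $L_1$ and $\sigma_n(u_n)\to\sigma(u)$ in $L_2$. So $u$ is a weak solution, and $\E\int_{t,x}|u|^q\leq N(1+\E\|\xi\|_q^q)$ by \eqref{eq:moments}.

For general $\xi$, let $u_n$ instead denote the weak solution with initial condition $[\xi]_n$. This sequence is bounded in $L_q$, and by \eqref{eq:contraction} it converges in $L_1$ to some $u$. Then $A(u_n)\to A(u)$ in $L_1$ and $\sigma(u_n)\to\sigma(u)$ weakly in $L_2$. Stochastic integration is weakly continuous, so $u$ is a weak solution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
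Freeze the noise coefficient $g=\sigma(u)$, and let $u_n$ solve
\[
du_n=\Delta A_n(u_n)\,dt+g^kd\beta^k,\qquad u_n(0)=\xi.
\]
By Lemma \ref{lem:approx}, $(u_n)$ is bounded in $L_q(\Omega_T\times\T^d)$. The difference $u_n-u$ has zero spatial mean and no noise term. Apply Lemma \ref{lem:ito} to it, with the functional $\frac12\|(-\Delta)^{-1/2}(w-\int_xw)\|_2^2$. This gives $\E\int_{t,x}(A_n(u_n)-A(u))(u_n-u)\leq0$. Since $A_n(u)\to A(u)$ in $L_{q'}$, it follows that
\[
\E\int_{t,x}\big(A_n(u_n)-A_n(u)\big)(u_n-u)\longrightarrow0.
\]
As $A$ is strictly increasing and $A_n'\geq A'$ on $(-n,n)$, we conclude that $u_n\to u$ in measure.

We now pass to the limit as in \cite[Section 5]{DGG}. Define $\Psi_{n,\psi}$ and $j_{n,\eta}$ using $A_n$. By Lemma \ref{lem:energy} and the growth of $A'$, the sequence $\Psi_{n,\psi}(u_n)$ is bounded in $L_2(\Omega_T;H^1)$. It therefore converges weakly in that space to $\Psi_\psi(u)$. The identity $\nabla\Psi_{n,\psi}(u_n)=\psi(u_n)\nabla\Psi_{n,1}(u_n)$ then yields the chain rule.

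Multiply the entropy equality for $u_n$ by the indicator of an arbitrary event and take expectations. The term containing $|\nabla\Psi_{n,\sqrt{\eta''}}(u_n)|^2$ is weakly lower semicontinuous. All other terms converge, because $\eta'$ and $\eta''$ are bounded and $|j_{n,\eta}(r)|\leq N(1+|r|)^{q-1}$. This proves the entropy inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:white}]
\emph{Uniqueness.} Estimate \eqref{eq:contraction} is Theorem \ref{thm:general}(i).

\emph{Existence.} The coefficients $\sigma_n^k(r)=f([r]_n)\zeta^kI_{k\leq n}$ satisfy Assumption \ref{as:sigma}, with a constant depending on $n$. Let $u_n$ be the solutions given by Theorem \ref{thm:main}. By \eqref{eq:energy} and \eqref{eq:trace}, with $N$ independent of $n$,
\begin{equation}\label{eq:fractional}
\E\int_0^t\!\!\int_{x,y}\pi_\eps(x-y)|u_n(x)-u_n(y)|^q\,ds\leq N\eps^{1/2}\Big(1+\E\int_0^t\|u_n\|_2^2\,ds\Big).
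\end{equation}
Put $Y(t)=\E\int_0^t\|u_n\|_q^q\,ds<\infty$. The spatial mean of $u_n$ is a martingale, and the Burkholder--Davis--Gundy inequality gives $\E|\int_xu_n(t)|^q\leq N(1+Y(t))$. Take $\eps=1$ in \eqref{eq:fractional} and use $\inf\pi_1>0$ and $q>2$ to obtain
\[
Y(t)\leq N+\tfrac12Y(t)+N\int_0^tY(s)\,ds.
\]
Hence $(u_n)$ is bounded in $L_q(\Omega_T\times\T)$. By \eqref{eq:fractional} and Jensen's inequality, $\E\int_t\|u_n-P_\eps u_n\|_2^2\leq N\eps^{1/q}$. So $(u_n)$ is also bounded in $L_2(\Omega_T;H^{1/(2q)})$.

Let $h_n^k=\sigma_n^k(u_n)-f(u_n)\zeta^k$. By \eqref{eq:trace},
\[
\sum_k\|h_n^k\|_{H^{-1}}^2\leq2\|f([u_n]_n)-f(u_n)\|_2^2+r_n(u_n),\qquad r_n(v):=\sum_{k>n}\|f(v)\zeta^k\|^2_{H^{-1}}.
\]
The first term tends to zero in $L_1(\Omega_T)$, since $q>2$. For fixed $(\omega,t)$, the functions $r_n$ are continuous on $L_2$ and decrease to zero. By Dini's theorem they converge uniformly on balls of $H^{1/(2q)}$, which are compact in $L_2$. Thus $r_n(u_n)\to0$ in measure on $\Omega_T$. The convergence also holds in $L_1(\Omega_T)$, because $r_n(u_n)\leq N(1+\|u_n\|_2^2)$ is uniformly integrable.

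Theorem \ref{thm:general}(ii), with $y=0$ and $h=h_n-h_{n'}$, now shows that $u_n$ converges in $L_1(\Omega_T\times\T)$ to some $u\in L_q(\Omega_T\times\T)$. Then $A(u_n)\to A(u)$ in $L_1$ and $f(u_n)\to f(u)$ in $L_2$. By \eqref{eq:trace} and $h_n\to0$, the limit $u$ is a weak solution.
\end{proof}

\end{document}
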